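\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\II}{\mathrm{II}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title{Hypersurfaces with planar characteristics:\\ local models and rigidity without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Karasev and Sharipova \cite{KS} proved that a smooth strongly convex body in a symplectic vector space of dimension at least $4$, all of whose boundary characteristics are planar, is an affine symplectic image of a ball. We show that convexity can be dropped: the conclusion holds for every compact connected immersed hypersurface.

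The local statement is false. We determine, near their generic points, all hypersurfaces with nondegenerate second fundamental form and planar characteristics. They form three infinite dimensional families, built from Lagrangian cones, in which the characteristics are respectively ellipses, hyperbolas and parabolas.

Each family has strongly convex members which are not quadrics. One of these bounds an unbounded convex set, so compactness cannot be dropped.
\end{abstract}

\section{Introduction}

Let $(V,\omega)$ be a real symplectic vector space of dimension $2n+2$, with $n\geq1$. By a hypersurface we mean a smooth immersion $\gamma:\Sigma\to V$ of a connected manifold of dimension $2n+1$ without boundary. The kernel of $\gamma^*\omega$ is a line field, whose leaves are the \emph{characteristics} of $\Sigma$. They are the trajectories of any Hamiltonian having $\Sigma$ as a regular level. We say that $\Sigma$ has \textbf{planar characteristics} if each of them is mapped into an affine $2$-plane. We call $\Sigma$ \emph{nondegenerate} (resp.\ \emph{strongly convex}) if its second fundamental form is nondegenerate (resp.\ definite).

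The basic example is a round sphere in $\C^{n+1}$ with its Hopf circles. Its images under affine symplectic maps will be called \emph{symplectic spheres}. Their equations are
$$
\omega\big(x-c,J(x-c)\big)=\mathrm{const}>0,
$$
where $J$ is a complex structure compatible with $\omega$.

Karasev and Sharipova \cite{KS} showed that there is no other example among the boundaries of smooth strongly convex bodies. This leaves two questions which, to our knowledge, have remained open.

\medskip
\noindent -- Is there a compact example which is not convex?

\noindent -- Is the rigidity local? If it is not, what are the local solutions?
\medskip

In this paper we answer the first question in the negative: a compact hypersurface with planar characteristics is a symplectic sphere (Theorem \ref{thm:compact}). We assume neither convexity, nor nondegeneracy, nor that $\gamma$ is an embedding, nor that the characteristics are closed.

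We answer the second question for nondegenerate hypersurfaces. On an open dense set, which is all of $\Sigma$ in the strongly convex case, such a hypersurface is locally given by one of three explicit constructions (Theorem \ref{thm:local}). The first depends on two holomorphic functions of $n$ complex variables. Each of the other two depends on four smooth functions of $n$ real variables. We do not classify degenerate germs; they include the cylinders $C\times\R^{2n}$ over arbitrary plane curves $C$.

Finally, we identify the quadrics among these hypersurfaces and give strongly convex examples of each type which are not quadrics. One of them is the boundary of an unbounded convex set (Theorem \ref{thm:unbounded}).

Some of the ingredients are known in special geometry. Complex Lagrangian cones describe projective special K\"ahler manifolds \cite{Freed,ACD}. For $G=0$, the hypersurfaces of our first construction are the proper affine spheres of Baues and Cort\'es \cite{BC}; for the para-K\"ahler counterpart, which corresponds to our second construction, see \cite{CLS}. The last step in the proof of Theorem \ref{thm:compact} is the classical maximum principle for period maps. A related rigidity theorem for complete special K\"ahler manifolds is due to Lu \cite{Lu}. The proofs below use none of the results of these papers, nor those of \cite{KS}.

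\section{Some identities along planar characteristics}\label{sec:identities}

Let $\xi$ be a local nowhere vanishing vector field tangent to the characteristics. A prime denotes the derivative along $\xi$, and we put
$$
e=\gamma',\qquad f=\gamma''.
$$
If $a,b$ are maps from $\Sigma$ to $V$, then $\omega(a,db)$ is a $1$-form, whose Lie derivative along $\xi$ is $\omega(a',db)+\omega(a,db')$. If this $1$-form vanishes, so does its differential, which means that $\omega(da(u),db(v))$ is symmetric in $u$ and $v$.

The tangent hyperplane is the symplectic orthogonal $e^\perp$:
\begin{equation}\label{eq:char}
\omega(e,d\gamma)=0.
\end{equation}
Up to a nowhere vanishing factor, the second fundamental form is therefore
\begin{equation}\label{eq:II}
\II(u,v)=\omega\big(d\gamma(v),de(u)\big).
\end{equation}
Its kernel consists of the vectors $u$ such that $de(u)\in\R e$. Thus $\II$ is nondegenerate if and only if
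$$
\hat e:\R_+\times\Sigma\to V,\qquad \hat e(r,x)=r\,e(x),
$$
is a local diffeomorphism. Set
$$
\alpha=\omega(e,de).
$$
Since $2\hat e^*\omega=d(r^2\alpha)$, the map $\hat e$ is a local diffeomorphism exactly when $\alpha$ is a contact form.

A point will be called \emph{regular} if $\II(\xi,\xi)=\omega(e,f)$ does not vanish there. A point at which $\II$ is definite is regular.

\begin{lemma}\label{lem:dense}
On a nondegenerate hypersurface with planar characteristics, the regular points are dense.
\end{lemma}

\begin{proof}
The vectors $e$ and $f=de(\xi)$ are independent by nondegeneracy. Planarity gives $\gamma'''=Ae+Bf$ with smooth functions $A,B$. Replacing $\xi$ by $\lambda\xi$, where $3\lambda'+B\lambda=0$, we may assume $B=0$. Two Lie derivatives of \eqref{eq:char} then give
\begin{equation}\label{eq:two}
\omega(f,d\gamma)+\omega(e,de)=0,\qquad 2\,\omega(f,de)+\omega(e,df)=0.
\end{equation}
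Suppose $\omega(e,f)$ vanishes on an open set. Differentiating, we get $\omega(e,df)=\omega(f,de)$, hence $\omega(f,de)=0$. So $f$ is orthogonal to $e$ and to the image of $de$. These span $V$, so $f=0$, a contradiction.
\end{proof}

Replacing $\xi$ by $\lambda\xi$ multiplies $\omega(e,f)$ by $\lambda^3$. On the set of regular points there is thus a unique $\xi$ such that
$$
\omega(e,f)=1,
$$
and from now on we use this one. Then $\alpha(\xi)=1$ and $\omega(e,\gamma''')=0$. If the characteristics are planar, it follows that
$$
\gamma'''=-\kappa\,\gamma'
$$
for a function $\kappa$. This is the equiaffine curvature of the characteristic in its plane.

\begin{lemma}\label{lem:id}
At the regular points of a hypersurface with planar characteristics one has
\begin{itemize}
\item[(i)] $\omega(f,d\gamma)=-\alpha$;
\item[(ii)] $\omega(e,df)=\omega(f,de)=0$;
\item[(iii)] $\omega(f,df)=\kappa\,\alpha$;
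\item[(iv)] $d\kappa=\kappa'\alpha$.
\end{itemize}
Where $\II$ is also nondegenerate, $\kappa$ is locally constant.
\end{lemma}

\begin{proof}
The equations \eqref{eq:two} hold, and the first of them is (i). The second gives (ii), since $\omega(e,f)=1$ implies $\omega(e,df)=\omega(f,de)$. The Lie derivative of $\omega(f,de)=0$ is (iii). By (ii) the Lie derivative of $\alpha$ is zero, so that of (iii) reads
$$
\kappa'\alpha=-\kappa\,\omega(e,df)-\omega\big(f,d(\kappa e)\big)=d\kappa .
$$
On the open set where $\kappa'\neq0$ we have $\alpha=d\kappa/\kappa'$, hence $\alpha\wedge d\alpha=0$. As $n\geq1$, this cannot happen where $\alpha$ is a contact form. There $\kappa'=0$, and $d\kappa=0$ by (iv).
\end{proof}

Near a nondegenerate regular point the characteristics are thus arcs of ellipses ($\kappa>0$), hyperbolas ($\kappa<0$) or parabolas ($\kappa=0$). A dilation of $V$ with ratio $R>0$ multiplies $\kappa$ by $R^{-4/3}$, so one may assume $\kappa\in\{1,-1,0\}$. If $\kappa\neq0$, the centre of the conic is $c=\gamma+f/\kappa$, and the lemma gives
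\begin{equation}\label{eq:centre}
\omega(e,dc)=\omega(f,dc)=0.
\end{equation}

\section{Construction of hypersurfaces from Lagrangian cones}\label{sec:construction}

In each of the three cases below we define a manifold $\Sigma$ of dimension $2n+1$, a vector field $\xi$ and maps $\gamma,e:\Sigma\to V$ such that
\begin{equation}\label{eq:req}
\gamma'=e,\qquad \omega(e,d\gamma)=0,\qquad \hat e\ \text{is a local diffeomorphism.}
\end{equation}
The kernel of the form \eqref{eq:II} is then the kernel of $d\gamma$. On the open set where this form is nondegenerate, $\gamma$ is a nondegenerate hypersurface whose characteristics are the orbits of $\xi$.

By a \emph{Lagrangian cone} we mean a submanifold $\cL\subset V\setminus\{0\}$ of dimension $n+1$ on which the form $\omega(z,dz)$ vanishes. The space $T_z\cL$ is then Lagrangian and contains $z$. In suitable linear symplectic coordinates, $\cL$ is locally the graph of the differential of a function homogeneous of degree two. A function $G$ on $\cL$ has \emph{degree one} if $dG_z(z)=G(z)$. Both $T_z\cL$ and $dG_z$ are then locally constant along rays. We use the same terms for complex submanifolds of $V^\C$ and holomorphic functions, $\omega$ being extended bilinearly.

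\medskip
\noindent\textbf{Case 1: ellipses.} Let $\cL\subset V^\C$ be a complex Lagrangian cone with $T_z\cL\cap V=0$ for all $z$. Let $G$ be a holomorphic function of degree one on $\cL$. The real linear map $V\to T_z^*\cL$, $c\mapsto\omega(\cdot,c)$, has kernel $T_z\cL\cap V$, so it is bijective. Define $c:\cL\to V$ by
$$
dG=\omega(dz,c).
$$
This map is locally constant along complex rays. Also $G=\omega(z,c)$, whence $\omega(z,dc)=0$. Put
\begin{equation}\label{eq:ell}
\Sigma=\{z\in\cL\mid\omega(\Im z,\Re z)=1\},\qquad \xi=iz,\qquad \gamma=c(z)+\Re z .
\end{equation}
Then $e=\gamma'=-\Im z$. The map $\hat e$ is a local diffeomorphism because $\Im:\cL\to V$ is one.

Write $z=x+iy$. The imaginary part of $\omega(z,dz)=0$ is $\omega(x,dy)+\omega(y,dx)=0$. On $\Sigma$ we also have $\omega(y,dx)-\omega(x,dy)=0$. Hence
$$
\omega(e,d\gamma)=-\omega(y,dc)-\omega(y,dx)=0 .
$$
So \eqref{eq:req} holds. The characteristics are the ellipses $c+\Re(e^{it}z)$, and $\kappa=1$.

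\medskip
\noindent\textbf{Case 2: hyperbolas.} Let $\cL_+,\cL_-\subset V$ be Lagrangian cones with $T_{z_+}\cL_+\oplus T_{z_-}\cL_-=V$ for all $z_\pm\in\cL_\pm$. Let $G_\pm$ be smooth functions of degree one on them. Define $c:\cL_+\times\cL_-\to V$ by the two equations
$$
dG_\pm=\omega(dz_\pm,c).
$$
As before, $c$ is locally constant along the rays of each factor, and $\omega(z_\pm,dc)=0$. Put
\begin{equation}\label{eq:hyp}
\Sigma=\{\omega(z_+,z_-)=\tfrac12\},\qquad \xi=(z_+,-z_-),\qquad \gamma=c+z_++z_- .
\end{equation}
Then $e=z_+-z_-$, and $\hat e$ is a local diffeomorphism by transversality. On $\Sigma$,
$$
\omega(e,d\gamma)=\omega(z_+,dz_-)-\omega(z_-,dz_+)=d\big(\omega(z_+,z_-)\big)=0 .
$$
So \eqref{eq:req} holds. The characteristics are the hyperbolas $c+e^tz_++e^{-t}z_-$, and $\kappa=-1$.

\medskip
\noindent\textbf{Case 3: parabolas.} Let $f(y)$, $y=(y^1,\dots,y^n)$, parametrize a hypersurface of a Lagrangian cone, transverse to the rays. In other words, $\omega(f,df)=0$, and the vectors $f$ and $f_i=\partial f/\partial y^i$ are independent. Choose $e_0(y)\in V$ with
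$$
\omega(e_0,f)=1,\qquad \omega(e_0,f_i)=0 .
$$
Since $f,f_1,\dots,f_n$ span a Lagrangian subspace, the general solution of these equations is
\begin{equation}\label{eq:e}
e=e_0+s^if_i+tf,\qquad (s,t)\in\R^n\times\R ,
\end{equation}
with summation over repeated indices. Let
$$
w=\omega(e_0,\partial_ie_0)\,s^i+\omega(e_0,f_{ij})\,s^is^j+\tfrac13\,\omega(f_k,f_{ij})\,s^is^js^k .
$$
Differentiating the relations between $e_0,f$ and the $f_i$, we find that $\omega(f_k,f_{ij})$ is totally symmetric and that
$$
\omega(f_j,\partial_ie_0)=\omega(e_0,f_{ij}),\qquad \omega(f,\partial_ie_0)=\omega(f,f_{ij})=0 .
$$
It follows that
\begin{equation}\label{eq:alpha}
\alpha=\omega(e,de)=dt+\frac{\partial w}{\partial s^i}\,dy^i .
\end{equation}
Let $\Sigma$ be the set of $(y,s,t)$ at which the matrix $(\partial^2w/\partial s^i\partial s^j)$ is invertible, and let $\xi=\partial/\partial t$. On $\Sigma$ the form $\alpha$ is contact, so $\hat e$ is a local diffeomorphism.

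Given smooth functions $m(y)$ and $q(y)$, put
\begin{equation}\label{eq:p}
p=m+s^i\partial_iq+w+tq-\tfrac12t^2 .
\end{equation}
There is a unique map $\gamma:\Sigma\to V$ with
\begin{equation}\label{eq:par}
\omega(e,\gamma)=p,\qquad \omega(de,\gamma)=dp ,
\end{equation}
and it satisfies $\omega(e,d\gamma)=0$.

We must check that $\delta=\gamma'-e$ vanishes. From \eqref{eq:par} we get $\omega(f,\gamma)=q-t$ and $\omega(f_i,\gamma)=\partial_iq+\partial w/\partial s^i$. Hence
$$
\omega(f,d\gamma)=d(q-t)-\omega(df,\gamma)=-\alpha .
$$
The Lie derivative of $\omega(e,d\gamma)=0$ now gives $\omega(e,d\delta)=0$. Also $\omega(e,\delta)=0$, so $\omega(de,\delta)=0$, and therefore $\delta=0$. So \eqref{eq:req} holds. As $\gamma''=f$ and $\gamma'''=0$, the characteristics are parabolas.

\medskip
We have obtained the following.

\begin{prop}\label{prop:construction}
Wherever it is an immersion, the map $\gamma$ given by \eqref{eq:ell}, \eqref{eq:hyp} or \eqref{eq:par} is a nondegenerate hypersurface with planar characteristics. All its points are regular, and $\kappa$ equals $1$, $-1$ or $0$ respectively.
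\end{prop}

\section{Local models for nondegenerate hypersurfaces with planar characteristics}\label{sec:local}

Conversely, let $\Sigma$ be a small neighbourhood of a regular point in a nondegenerate hypersurface with planar characteristics. After a dilation, $\kappa\in\{1,-1,0\}$. Functions on $\Sigma$ will also be regarded as functions on $\R_+\times\Sigma$ which do not depend on $r$.

\medskip
\noindent\textbf{Case 1: $\kappa=1$.} Put $z=-f-ie$. Then $\gamma=c+\Re z$ and $\omega(\Im z,\Re z)=1$. By Lemma \ref{lem:id} and \eqref{eq:centre},
$$
\omega(z,dz)=\omega(f,df)-\omega(e,de)=0,\qquad \omega(z,dc)=0 .
$$
The map $Z=rz:\R_+\times\Sigma\to V^\C$ is an immersion, since $\Im Z=-\hat e$. It satisfies $\omega(Z,dZ)=0$. So the image $W$ of $dZ$ at any point is a real subspace of dimension $2n+2$ on which the complex form $\omega$ vanishes. The complex subspace $W+iW$ is then isotropic, and its complex dimension is at most $n+1$. This forces $W=iW$.

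The image of $Z$ is therefore a complex Lagrangian cone $\cL$. Its tangent spaces meet $V$ trivially, because $\Im Z$ is a local diffeomorphism. The function $G=\omega(Z,c)$ has degree one, and its differential $\omega(dZ,c)$ is complex linear. So $G$ is holomorphic, and $\gamma$ is given by \eqref{eq:ell}.

\medskip
\noindent\textbf{Case 2: $\kappa=-1$.} Put $z_\pm=\frac12(f\pm e)$. Then $\gamma=c+z_++z_-$ and $\omega(z_+,z_-)=\frac12$. By Lemma \ref{lem:id} and \eqref{eq:centre},
$$
\omega(z_\pm,dz_\pm)=0,\qquad \omega(z_\pm,dc)=0 .
$$
The differentials of the maps $Z_\pm=rz_\pm$ have isotropic images, hence rank at most $n+1$. But $Z_+-Z_-=\hat e$ is a local diffeomorphism. So both ranks equal $n+1$, and the two images are complementary.

By the constant rank theorem, the images of $Z_\pm$ are Lagrangian cones $\cL_\pm$, and $(Z_+,Z_-)$ is a local diffeomorphism to $\cL_+\times\cL_-$. The function $G_\pm=\omega(Z_\pm,c)$ has differential $\omega(dZ_\pm,c)$, so it descends to a function of degree one on $\cL_\pm$. Thus $\gamma$ is given by \eqref{eq:hyp}.

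\medskip
\noindent\textbf{Case 3: $\kappa=0$.} Here $\omega(f,df)=0$, so $f$ and the image of $df$ span an isotropic subspace. Since $\omega(e,df)=0$ and $\omega(e,f)=1$, the vector $f$ is not in that image. So $df$ has rank at most $n$.

On the other hand, $\alpha=-\omega(f,d\gamma)$ shows that the kernel of $df$ is isotropic for $d\alpha$. As $d\alpha$ has rank $2n$, this kernel has dimension at most $n+1$. So $df$ has rank exactly $n$, and $f(\Sigma)$ is a submanifold of the kind used in Case 3 of Section \ref{sec:construction}.

By Lemma \ref{lem:id}(ii), $e$ has the form \eqref{eq:e}. Since $e$ is an immersion, $(y,s,t)$ are local coordinates on $\Sigma$. Let $p=\omega(e,\gamma)$. By \eqref{eq:char} the equations \eqref{eq:par} hold; in particular
$$
\frac{\partial p}{\partial t}=\omega(f,\gamma),\qquad \frac{\partial p}{\partial s^i}=\omega(f_i,\gamma).
$$
Lemma \ref{lem:id}(i) and \eqref{eq:alpha} give
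$$
d\Big(\frac{\partial p}{\partial t}\Big)=\omega(df,\gamma)-\alpha=\frac{\partial(p-w)}{\partial s^i}\,dy^i-dt .
$$
So $\partial p/\partial t=q(y)-t$ for some function $q$, and $\partial(p-w)/\partial s^i=\partial_iq$. Integrating in $s$ and $t$ gives \eqref{eq:p}.

\medskip
Together with Lemma \ref{lem:dense}, this proves:

\begin{theorem}\label{thm:local}
Let $\Sigma$ be a nondegenerate hypersurface with planar characteristics. Its regular points form an open dense set, equal to $\Sigma$ if $\Sigma$ is strongly convex. Near each regular point $\Sigma$ is given, up to a dilation, by exactly one of the constructions \eqref{eq:ell}, \eqref{eq:hyp}, \eqref{eq:par}.
\end{theorem}

The proof recovers the data from the hypersurface, apart from the choice of the coordinates $y$ and of $e_0$ in Case 3. A Lagrangian cone, a function of degree one on it, and a transverse hypersurface in it each depend on one function of $n$ variables. This gives the count stated in the introduction. In Case 1 the data are holomorphic, and so we have:

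\begin{corollary}
A strongly convex hypersurface with planar characteristics, one of which is an arc of an ellipse, is real analytic.
\end{corollary}

\section{Compact hypersurfaces with planar characteristics}

A compact hypersurface has strongly convex points. We shall show that, if the characteristics are planar, the Gauss curvature cannot tend to zero on a component of the set of these points.

Identify $V$ with $\C^{n+1}$ so that $\omega(a,b)=\langle ia,b\rangle$, and let $K$ be the Gauss--Kronecker curvature. Consider a regular point of a hypersurface with planar characteristics. Let $E$ be the symplectic plane spanned by $e$ and $f$, and let $H=\ker\alpha$. By \eqref{eq:char} and Lemma \ref{lem:id}, the maps $d\gamma$, $de$ and $df$ send $H$ into $E^\perp$.

The closed forms $\gamma^*\omega$ and $e^*\omega$ both have $\xi$ in their kernel, so they are invariant under its flow. Hence
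$$
(e^*\omega)^n=\rho\,(\gamma^*\omega)^n
$$
for a function $\rho$ which is constant along the characteristics.

\begin{lemma}\label{lem:K}
One has $|K|=|\rho|\,|e|^{-2n-3}$.
\end{lemma}

\begin{proof}
Let $u=(u_1,\dots,u_{2n})$ be a basis of $H$. The volume form of $V$ is $\omega^{n+1}/(n+1)!$. The unit normal is $ie/|e|$, and the normal component of $f$ is $1/|e|$. So the induced volume of the frame $(\xi,u)$ is
$$
|e|\,\big|\det(f,e,d\gamma(u))\big|=|e|\,\big|(\gamma^*\omega)^n(u)\big|/n! .
$$
The volume of its image under the map $e/|e|$ to the unit sphere is
$$
|e|^{-2n-2}\,\big|\det(e,f,de(u))\big|=|e|^{-2n-2}\,\big|(e^*\omega)^n(u)\big|/n! .
$$
The second volume divided by the first is $|K|$.
\end{proof}

\begin{lemma}\label{lem:rho}
Assume that $\II$ is definite and $\kappa=1$. Then $|\rho|\geq1$. Moreover $\omega(\Im v,\Re v)>0$ for every nonzero vector $v$ tangent to the cone $\cL$ of Section \ref{sec:local}.
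\end{lemma}

\begin{proof}
The form $\II$ is positive, since $\II(\xi,\xi)=1$. We have $T_z\cL=\C z\oplus dz(H)$, so $dz(H)=T_z\cL\cap(E^\perp)^\C$ is a complex subspace. Define a complex structure $j$ on $H$ by $dz(ju)=i\,dz(u)$. Then $de(ju)=df(u)$.

As $\gamma=c-f$, the restriction of $\II$ to $H$ is $g+\tau$, where
$$
g(u,v)=\omega\big(de(u),df(v)\big)=(e^*\omega)(u,jv),\qquad
\tau(u,v)=\Im\omega\big(dz(u),dc(v)\big).
$$
The form $g$ is symmetric because $\omega(e,df)=0$, and it satisfies $g(ju,ju)=g(u,u)$. The form $\omega(dz(u),dc(v))$ is symmetric because $\omega(z,dc)=0$. It is complex linear in $u$, hence complex bilinear, so $\tau(ju,ju)=-\tau(u,u)$.

It follows that $2g(u,u)=\II(u,u)+\II(ju,ju)$, so $g$ is positive definite. It follows also that $\tau$ has trace zero relative to $g$. The eigenvalues of $\II|_H$ relative to $g$ are thus positive with mean $1$. By the inequality of arithmetic and geometric means,
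$$
\det\II|_H\leq\det g
$$
in any basis of $H$.

Let $P$ and $Q$ be the matrices of $de$ and $d\gamma:H\to E^\perp$ in this basis and a symplectic basis of $E^\perp$. Then
$$
\det\II|_H=|\det P\,\det Q|,\qquad \det g=(\det P)^2,\qquad \rho=\det P/\det Q .
$$
Hence $|\rho|\geq1$.

Finally, if $v=az+dz(u)$ with $a\in\C$ and $u\in H$, then $\omega(\Im v,\Re v)=|a|^2+g(u,u)$.
\end{proof}

\begin{theorem}\label{thm:compact}
Let $\gamma:\Sigma\to V$ be a compact connected immersed hypersurface with planar characteristics, where $\dim V\geq4$. Then $\gamma$ is a diffeomorphism onto a symplectic sphere.
\end{theorem}

\begin{proof}
The set where $\II$ is definite is open, and it contains a point farthest from the origin. Let $U$ be one of its components. The normalized field $\xi$ is defined on all of $U$, and $\kappa$ is constant there by Lemma \ref{lem:id}. A nondegenerate limit of definite forms is definite. Therefore, for each $\varepsilon>0$, the set
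$$
U_\varepsilon=\{x\in U\mid |K(x)|\geq\varepsilon\}
$$
is closed in $\Sigma$, hence compact.

\smallskip
\emph{The field $\xi$ is complete on $U$, and $\kappa>0$.} Along an integral curve, $\rho$ is a nonzero constant and $e$ solves the linear equation $e''=-\kappa e$. On a bounded time interval $|e|$ is bounded, so by Lemma \ref{lem:K} the curve stays in some $U_\varepsilon$. It is therefore defined for all times. Its image under $\gamma$ is a bounded nonconstant solution of $\gamma'''=-\kappa\gamma'$ on $\R$, which forces $\kappa>0$. Dilations preserve the class of symplectic spheres, so we may assume $\kappa=1$.

\smallskip
\emph{One has $U=\Sigma$.} Along an integral curve, $2e(t)=\gamma(t+\frac\pi2)-\gamma(t-\frac\pi2)$. So $|e|$ is bounded on $U$ by the diameter of $\gamma(\Sigma)$. Lemmas \ref{lem:K} and \ref{lem:rho} now give $U=U_\varepsilon$ for some $\varepsilon>0$. Thus $U$ is open and closed in $\Sigma$.

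\smallskip
\emph{The cone is linear and the centre is constant.} By Case 1 of Section \ref{sec:local}, there is a complex structure on $\R_+\times\Sigma$ for which $Z$ is a holomorphic Lagrangian immersion and $G=\omega(Z,c)$ is holomorphic. Consider the holomorphic map which assigns to a point the image of $dZ$. By Lemma \ref{lem:rho} it takes values in the set of positive complex Lagrangian subspaces. This set is the Siegel space, which is biholomorphic to a bounded domain. The map does not depend on $r$ and $\Sigma$ is compact, so the maximum principle shows that it is constant. Call its value $\Lambda$.

Since $Z=r\,\partial Z/\partial r$, the map $Z$ is a local biholomorphism into $\Lambda$. The differential of $G$ can thus be read as a holomorphic map to $\Lambda^*$, namely $\omega(\cdot,c)|_\Lambda$. It does not depend on $r$, so it is constant too. As $\Lambda\cap V=0$, the centre $c$ is constant.

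\smallskip
Being a positive Lagrangian subspace, $\Lambda$ equals $\{x-iJx\mid x\in V\}$ for a complex structure $J$ compatible with $\omega$. The equations $\gamma=c+\Re z$ and $\omega(\Im z,\Re z)=1$ become
$$
\omega\big(\gamma-c,J(\gamma-c)\big)=1 .
$$
So $\gamma$ is a covering of a symplectic sphere. This sphere is simply connected, and $\gamma$ is a diffeomorphism.
\end{proof}

Planarity was used only on $U$. It is therefore enough to assume it on one component of the set of strongly convex points.

\section{Quadrics and strongly convex examples}

\begin{prop}\label{prop:quadric}
If one of the hypersurfaces of Proposition \ref{prop:construction} lies in a quadric, then $\kappa\neq0$ and the centre $c$ is constant.
\end{prop}

\begin{proof}
Let $X(x)=Ax+b$ be the Hamiltonian vector field of an equation of the quadric. It is tangent to the characteristics. Its zeros lie in a proper affine subspace, so it is nonzero on a dense subset of $\Sigma$. There $\II$ is proportional to the restriction of $\omega(\cdot,A\,\cdot)$ to $e^\perp$, so $\ker A\cap e^\perp=0$.

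The flow of $X$ consists of affine symplectic maps which slide each characteristic conic along itself. If $\kappa=0$, their linear parts fix $f$. Then $\ker A$ contains $f$ and the image of $df$, so it has dimension at least $n+1\geq2$. It must then meet $e^\perp$ nontrivially, which is impossible.

So $\kappa\neq0$, and the flow fixes the centre of each conic. Thus $X(c)=0$ and $A\,dc=0$. By \eqref{eq:centre}, $dc$ takes values in $e^\perp$. Hence $dc=0$.
\end{proof}

We now give strongly convex examples of the three types. By Proposition \ref{prop:quadric}, none of them lies in a quadric.

\medskip
\noindent\textbf{Ellipses.} Take for $\cL$ an open part of the linear space $\{x-iJx\}$, where $J$ is the complex structure of $\C^{n+1}$. The construction \eqref{eq:ell} then takes the form
$$
\gamma(u)=u+\overline{\nabla F(u)},\qquad u\in\C^{n+1},\ |u|=1,
$$
where $F$ is holomorphic of degree one and $\nabla F=(\partial F/\partial u_k)$. Each Hopf circle is translated by a vector which depends on the circle. For $F=\varepsilon u_1^2/u_0$ with $\varepsilon\neq0$ small, the part $|u_0|>\frac12$ is strongly convex. All its characteristics are complete unit circles, and their centres vary.

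\medskip
\noindent\textbf{Parabolas.} Let $f$ parametrize a piece of the unit sphere of a Lagrangian subspace of $V$. Then $\omega(e_0,f_{ij})=-\langle f_i,f_j\rangle$ and $\omega(f_k,f_{ij})=0$. By \eqref{eq:II} and \eqref{eq:par}, in the coordinates $(y,s,t)$,
$$
\II(\partial_a,\partial_b)=\omega(\partial_a\partial_be,\gamma)-\partial_a\partial_bp .
$$
On the subspace $dy=0$ this is the positive form $2\langle f_i,f_j\rangle\,ds^ids^j+dt^2$. Replacing $m$ by $m-R|y|^2$ does not change $\gamma$ at the origin of the coordinates, and adds $2R\,|dy|^2$ to $\II$ there. For large $R$ the hypersurface is strongly convex near that point.

\medskip
\noindent\textbf{Hyperbolas.} In this case there is a global example.

\begin{theorem}\label{thm:unbounded}
In every dimension $2n+2\geq4$ there is an unbounded closed convex set whose boundary is smooth and strongly convex, is not contained in a quadric, and has only branches of hyperbolas as characteristics.
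\end{theorem}

\begin{proof}
Let $V=\R^{n+1}\times\R^{n+1}$ with its standard symplectic form. Write $p=(p_0,\tilde p)\in\R\times\R^n$, and set
$$
C=\{p\mid 2|\tilde p|<p_0\},\qquad G(p)=-\sqrt{p_0^2-4|\tilde p|^2}.
$$
For $p,q\in C$, the number $s=p\cdot q$ lies between $\frac34p_0q_0$ and $\frac54p_0q_0$. On the convex cone $C\times C$ consider the function of degree one
$$
h(p,q)=G(p)+G(q)-2\sqrt{s}
$$
and its gradient
$$
\gamma=\nabla h=\Big(\nabla G(p)-\frac{q}{\sqrt s},\ \nabla G(q)-\frac{p}{\sqrt s}\Big).
$$
We view $\gamma$ as a map on the space $\Sigma$ of rays of $C\times C$.

We claim that $\Hess h$ is nonnegative, with only the radial direction in its kernel. Write a tangent vector as $(ap+u,\,bq+v)$ with $u\cdot q=v\cdot p=0$. The value of $\Hess h$ on it is
\begin{equation}\label{eq:hess}
\tfrac12(a-b)^2\sqrt s+\Hess G_p(u,u)+\Hess G_q(v,v)-\frac{2\,u\cdot v}{\sqrt s}.
\end{equation}
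The Hessian of $-\sqrt{1-4|y|^2}$ is at least $4$ times the identity, so
$$
\Hess G_p(u,u)\geq\frac4{p_0}\,\Big|\tilde u-u_0\frac{\tilde p}{p_0}\Big|^2 .
$$
From $u\cdot q=0$ we get $|u_0|\leq\frac12|\tilde u|$. The right hand side is therefore at least $\frac95|u|^2/p_0$. Likewise $\Hess G_q(v,v)\geq\frac95|v|^2/q_0$. The last term of \eqref{eq:hess} is at most
$$
\frac2{\sqrt3}\Big(\frac{|u|^2}{p_0}+\frac{|v|^2}{q_0}\Big)
$$
in absolute value. Since $\frac2{\sqrt3}<\frac95$, the claim follows.

So $\gamma$ is an injective strongly convex immersion, with normal direction $(p,q)$. Its image lies in the boundary of the closed convex set
$$
D=\{x\in V\mid\langle x,\nu\rangle\leq h(\nu)\ \text{for all}\ \nu\in C\times C\}.
$$
The two components of $-\gamma$ with index $0$ are
$$
\frac{p_0}{\sqrt{p_0^2-4|\tilde p|^2}}+\frac{q_0}{\sqrt s}
\qquad\text{and}\qquad
\frac{q_0}{\sqrt{q_0^2-4|\tilde q|^2}}+\frac{p_0}{\sqrt s}.
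$$
If they stay bounded, the directions of $p$ and $q$ stay in a compact subset of $C$, and $p_0/q_0$ stays in a compact subset of $\R_+$. So $\gamma$ is proper, and its image is open and closed in $\partial D$. The set $D$ contains no line, because $C\times C$ is open. Hence $\partial D$ is connected and equals $\gamma(\Sigma)$.

Along the curve $(e^tp,e^{-t}q)$ we have
$$
\gamma=\big(\nabla G(p),\nabla G(q)\big)-\frac1{\sqrt s}\big(e^{-t}q,\ e^tp\big).
$$
This is a branch of a hyperbola. Its velocity is proportional to $(e^{-t}q,-e^tp)$, which is the characteristic direction at a point with normal $(e^tp,e^{-t}q)$. The centres $(\nabla G(p),\nabla G(q))$ are not constant. By Theorem \ref{thm:local} and Proposition \ref{prop:quadric}, $\partial D$ lies in no quadric.
\end{proof}

\end{document}
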